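\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}

\title[Global existence for the relativistic BGK equation]
{A short proof of global existence for the relativistic BGK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35Q75, 35Q20, 76P05, 82C40}
\keywords{BGK--Marle model, relativistic kinetic theory, Schauder's theorem,
velocity averaging, H-theorem}

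\begin{abstract}
We give a short proof of the theorem of Calvo, Jabin and Soler on global weak
solutions to the relativistic BGK equation of Marle. The hypotheses and
conclusions, including the H-theorem, are theirs. No approximate equation is
used: the local equilibrium of the solution is obtained from a single
application of Schauder's theorem, on a convex set defined by an entropy bound.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this paper is the Cauchy problem for the relativistic BGK
equation, for data of any size with finite mass, energy, first spatial moment
and entropy. Calvo, Jabin and Soler \cite{CJS} proved that it has global weak
solutions with nonincreasing entropy. We give a short proof of their theorem.

Kinetic theory describes a dilute gas by a density on phase space, which
evolves under free transport and collisions. In the model of Bhatnagar, Gross
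and Krook \cite{BGK} and Welander \cite{Welander}, Boltzmann's collision
integral gives way to a relaxation towards local equilibrium. The conservation
laws and the H-theorem survive, but the nonlinearity becomes exponential.
Global weak solutions of this model were constructed by Perthame
\cite{Perthame}, following the DiPerna--Lions theory of the Boltzmann equation
\cite{DL}.

Fast particles call for the relativistic Boltzmann equation \cite{CK}, whose
large-data theory is due to Dudy\'nski and Ekiel-Je\.zewska \cite{DE}. The
corresponding relaxation model was proposed by Marle \cite{Marle}. With all
physical constants equal to one, it reads
\begin{equation}\label{model}
\partial_t f+\frac{\q}{q^0}\cdot\nabla_{\x}f=\frac{J_f-f}{q^0},
\qquad q^0=\sqrt{1+|\q|^2},
\end{equation}
where $\x,\q\in\R^3$ and $J_f$ is the J\"uttner equilibrium attached to $f$.
Its parameters and asymptotic regimes are studied in \cite{BCNS}, solutions
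near equilibrium in \cite{BNU}, and stationary solutions in a slab in
\cite{HY}.

The only large-data existence proof for \eqref{model} that we know of is the
one in \cite{CJS}. It truncates the momentum variable, the bulk velocity and
the temperature, so that the relaxation operator becomes Lipschitz continuous.
The truncated equilibrium has neither the right moments nor the minimal
entropy. Much of the work consists in estimating these defects, through
asymptotics of Bessel functions, and in removing the truncations. The recent
existence proofs \cite{KS,CHS} for other BGK models also regularize the
equilibrium.

Our aim is to show that \eqref{model} can be solved with the exact equilibrium.
There are then no defects to estimate, and a fixed point takes the place of the
Lipschitz bounds. Three features of the model make this short.
\begin{itemize}
\item Duhamel's formula for \eqref{model} is a convex combination, and the gain
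term enters it with the weight $1/q^0$ for which $J_f$ minimizes the entropy.
One convex functional therefore controls the whole construction.
\item The five moments that determine $J_f$ are averages of $f$ against
\emph{bounded} functions of $\q$. In contrast with the classical case, no
higher moment has to be estimated.
\item Only the continuity of $J_f$ with respect to these moments is needed,
with no uniformity as the density, velocity or temperature degenerate.
\end{itemize}

The general strategy is not new. Berthelin and Bouchut \cite{BB} solved a
one-dimensional BGK system for isentropic gas dynamics by combining a
Schauder-type theorem for the Duhamel map with kinetic entropy bounds and
velocity averaging. Theirs is the closest work to ours in method. Our averaging
lemma is a qualitative form of the one of Golse, Lions, Perthame and Sentis
\cite{GLPS}, and we prove it by their method. The entropy inequality is derived
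from the equation itself rather than from approximations, as is also done in
\cite{CHS} for the Fermi--Dirac model. The contribution here is to fit these
ideas to Marle's model. All the estimates are proved below, and none is quoted
from \cite{CJS}.

Section \ref{sec:2} defines the model and states the theorem. Section
\ref{sec:3} sets up the fixed point and reduces existence to two propositions.
The first is proved in Section \ref{sec:4}, together with the H-theorem, and
the second in Section \ref{sec:5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and statement of the problem}\label{sec:2}

\subsection{General conventions}
For $\q\in\R^3$ we put $q^\mu=(q^0,\q)$ and $\bv=\q/q^0$, so that $q^0\ge1$ and
$|\bv|<1$. The Minkowski product is $q_\mu p^\mu=q^0p^0-\q\cdot\p$. The
Cauchy--Schwarz inequality for $(1,\q)$ and $(1,\p)$ shows that
$q_\mu p^\mu>1$ whenever $\q\ne\p$.

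Let $h(z)=z\log z$, with $h(0)=0$, and let $\log^\pm$ be the positive and
negative parts of the logarithm. Since $z\log(e^{-a}/z)\le e^{-a}$, we have the
classical inequality
\begin{equation}\label{logminus}
z\log^-z\le az+e^{-a},\qquad z,a\ge0.
\end{equation}

We use three textbook theorems of functional analysis (see
\cite[Corollary 11.2]{GT} and \cite[Chapter 4]{Brezis}).
\begin{itemize}
\item \emph{Schauder.} A continuous map from a nonempty closed convex subset of
a Banach space into itself, with relatively compact range, has a fixed point.
\item \emph{Dunford--Pettis.} A bounded, equi-integrable and tight sequence in
$L^1$ has a weakly convergent subsequence.
\item \emph{Kolmogorov--Riesz.} If $\mathcal F\subset L^2(\R^d)$ is bounded and
$\sup_{F\in\mathcal F}\|F(\cdot+y)-F\|_{L^2}\to0$ as $y\to0$, then
$\mathcal F$ is relatively compact in $L^2(\Omega)$ for every bounded open set
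$\Omega$.
\end{itemize}

\subsection{Matter quantities}
For $0\le f\in L^1(\R^3_\q)$ define
\[
\rho_f=\int_{\R^3}f\,\frac{d\q}{q^0},\qquad
N_f^\mu=\int_{\R^3}q^\mu f\,\frac{d\q}{q^0}.
\]
These are the integrals of $f$ against the bounded functions $1/q^0$, $1$ and
$\bv$. If $f\ne0$, then
\[
(N_f)_\mu N_f^\mu=\int_{\R^6}q_\mu p^\mu f(\q)f(\p)\,
\frac{d\q}{q^0}\frac{d\p}{p^0}>\rho_f^2>0 .
\]
The proper density $n_f=\sqrt{(N_f)_\mu N_f^\mu}$ and the four-velocity
$u_f^\mu=N_f^\mu/n_f$ are then well defined. Moreover
$u_f^0=\sqrt{1+|\bu_f|^2}$ and $0<\rho_f/n_f<1$.

\subsection{J\"uttner equilibria}
For $\beta>0$ let
\[
Z(\beta)=\int_{\R^3}e^{-\beta q^0}\frac{d\q}{q^0}=\frac{4\pi}{\beta}K_1(\beta),
\qquad
M(\beta)=\int_{\R^3}e^{-\beta q^0}d\q=\frac{4\pi}{\beta}K_2(\beta).
\]
The modified Bessel functions $K_j$ are mentioned only to match the usual
notation. Given $n,\beta>0$ and $u^\mu=(\sqrt{1+|\bu|^2},\bu)$, the J\"uttner
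equilibrium is
\[
J(n,\beta,\bu;\q)=\frac{n}{M(\beta)}\,e^{-\beta u_\mu q^\mu}.
\]
The measure $d\q/q^0$ is Lorentz invariant, so a boost to the frame where
$\bu=0$ gives
\begin{equation}\label{Jmoments}
\rho_J=n\,\frac{Z(\beta)}{M(\beta)},\qquad N_J^\mu=n\,u^\mu .
\end{equation}
The next fact is due to \cite{BCNS}. We prove it by the usual variance argument
for exponential families.

\begin{Lemma}\label{lem:beta}
The ratio $Z/M=K_1/K_2$ is a homeomorphism from $(0,\infty)$ onto $(0,1)$.
\end{Lemma}

\begin{proof}
The quotient $M/Z$ is the mean of $q^0$ for the probability measure
$Z^{-1}e^{-\beta q^0}d\q/q^0$. Its derivative in $\beta$ is minus the variance
of $q^0$, hence negative. As $\beta\to0$ we have $Z\to\infty$, so every bounded
set has probability tending to $0$, and $M/Z\to\infty$. As $\beta\to\infty$, we
have for each $\delta>0$
\[
Z\ge c_\delta e^{-\beta(1+\delta)},\qquad
M\le(1+2\delta)Z+O\big(e^{-\beta(1+2\delta)}\big),
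\]
with $c_\delta>0$. Since $M\ge Z$, it follows that $M/Z\to1$.
\end{proof}

\subsection{The BGK--Marle model}
For $0\le f\in L^1(\R^3_\q)$, $f\ne0$, we define $\beta_f$ and $J_f$ by
\[
\frac{K_1}{K_2}(\beta_f)=\frac{\rho_f}{n_f},\qquad
J_f=J(n_f,\beta_f,\bu_f;\cdot),
\]
and we put $J_0=0$. In \eqref{model} this construction is applied at each
$(t,\x)$. By Lemma \ref{lem:beta}, the parameters $(n_f,\beta_f,\bu_f)$ are
continuous functions of $(\rho_f,N_f^\mu)$ away from vacuum. In particular
$J_f$ is measurable in $(t,\x,\q)$ when $f$ is. By \eqref{Jmoments},
\begin{equation}\label{cancel}
\int_{\R^3}(J_f-f)\,\frac{d\q}{q^0}=0,\qquad
\int_{\R^3}q^\mu(J_f-f)\,\frac{d\q}{q^0}=0 .
\end{equation}
These identities imply Gibbs' principle, by a standard argument that also
appears in \cite{CJS}.

\begin{Lemma}\label{lem:gibbs}
If $0\le f\in L^1(\R^3_\q)$ and $h(f)\in L^1(d\q/q^0)$, then
\[
\int_{\R^3}h(J_f)\,\frac{d\q}{q^0}\le\int_{\R^3}h(f)\,\frac{d\q}{q^0}.
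\]
\end{Lemma}

\begin{proof}
We may assume $f\neq0$. By convexity, $h(f)\ge h(J_f)+(1+\log J_f)(f-J_f)$.
Since $\log J_f$ is an affine function of $q^\mu$, both terms on the right are
integrable for $d\q/q^0$, and the second has integral zero by \eqref{cancel}.
\end{proof}

\subsection{Main result and comments on the proof}
The notion of solution and the theorem are those of \cite{CJS}.

\begin{Definition}\label{def:weak}
A nonnegative $f\in C([0,T);L^1(\R^6))$ with $f(0)=f^0$ is called a weak
solution of \eqref{model} with datum $f^0$ if, for all
$\phi\in C^1_c([0,T)\times\R^6)$,
\begin{multline}\label{weak}
\int_0^T\!\!\int_{\R^6}f\,(\partial_t\phi+\bv\cdot\nabla_\x\phi)\,d\q\,d\x\,dt
+\int_{\R^6}f^0\phi(0)\,d\q\,d\x\\
=\int_0^T\!\!\int_{\R^6}\phi\,(f-J_f)\,\frac{d\q}{q^0}\,d\x\,dt .
\end{multline}
\end{Definition}

\begin{Theorem}\label{thm:main}
Assume that $f^0\ge0$ and
\begin{equation}\label{hyp}
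\int_{\R^6}(1+q^0+|\x|+\log f^0)f^0\,d\q\,d\x<\infty .
\end{equation}
For every $T>0$, equation \eqref{model} has a weak solution $f$ on $[0,T)$ with
datum $f^0$ such that
\[
H(t)=\int_{\R^6}f(t)\log f(t)\,d\q\,d\x
\]
is finite and nonincreasing on $[0,T)$.
\end{Theorem}

We take the gain term as the unknown. Given $g$, we solve the linear equation
with $g$ in place of $J_f$, and we form the equilibrium of the solution. This
map preserves a weakly compact convex set, and it turns weak convergence into
strong convergence. It therefore has a fixed point. The H-theorem then follows
by convexity along characteristics.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Set-up for a fixed-point scheme}\label{sec:3}

Fix $T>0$ and $f^0$ as in Theorem \ref{thm:main}. We work in the Banach space
\[
X=L^1\big((0,T)\times\R^6;\ dt\,d\x\,d\q/q^0\big).
\]

\subsection{The linear equation}
Write $g^\sharp(t,\x,\q)=g(t,\x+t\bv,\q)$. For $0\le g\in X$, define
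$f=Sg\ge0$ by Duhamel's formula
\begin{equation}\label{duhamel}
f^\sharp(t)=e^{-t/q^0}f^0+\int_0^te^{-(t-s)/q^0}g^\sharp(s)\,\frac{ds}{q^0},
\qquad 0\le t\le T .
\end{equation}
For almost every $(\x,\q)$, the function $f^\sharp$ is absolutely continuous in
$t$ and
\begin{equation}\label{ode}
\partial_tf^\sharp=\frac{g^\sharp-f^\sharp}{q^0}.
\end{equation}
The maps $(\x,\q)\mapsto(\x+t\bv,\q)$ preserve Lebesgue measure and act
strongly continuously on $L^1(\R^6)$. Also $f^0\in L^1(\R^6)$, by \eqref{data}
below. Hence $\|f(t)\|_{L^1}\le\|f^0\|_{L^1}+\|g\|_X$, the right-hand side of
\eqref{ode} is integrable on $(0,T)\times\R^6$, and $f\in C([0,T];L^1(\R^6))$.
Multiplying \eqref{ode} by $\phi^\sharp$ and integrating by parts in $t$ gives
\eqref{weak} with $g$ in place of $J_f$. Thus $Sg$ is a weak solution of
\eqref{model} as soon as $g$ is a fixed point of
\[
\Phi(g)=J_{Sg}.
\]
Note that $\Phi(g)\in X$, by \eqref{cancel}.

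\subsection{The fixed point}
Let $w=|\x|+q^0\ge1$, and define
\[
\eta(z)=\eta(\x,\q;z)=(w+\log^+z)\,z,\qquad z\ge0 .
\]
This function is nonnegative and convex in $z$. For $f\ge0$ on $\R^6$ put
\[
\E(f)=\int_{\R^6}\eta(f)\,d\q\,d\x,\qquad
\E_*(f)=\int_{\R^6}\eta(f)\,\frac{d\q}{q^0}\,d\x .
\]
Inequality \eqref{logminus} with $a=w/2$ gives
$\frac12\eta(z)\le(w+\log z)z+e^{-w/2}$. So the integrand in \eqref{hyp} has
integrable negative part, and \eqref{hyp} implies
\begin{equation}\label{data}
\|f^0\|_{L^1}\le\E(f^0)<\infty .
\end{equation}
We set
\[
c_0=\int_{\R^6}e^{-w}\,d\q\,d\x,\qquad \lambda=2(1+T),\qquad
B=\lambda\,\E(f^0)+c_0,
\]
and
\[
\K=\big\{g\in X:\ g\ge0,\ \ \E_*(g(t))\le Be^{\lambda t}
\text{ for a.e. }t\in(0,T)\big\}.
\]
The set $\K$ is convex and contains $0$. It is closed in $X$, by Fatou's lemma
along an almost everywhere convergent subsequence.

\begin{Theorem}\label{thm:fixed}
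The map $\Phi$ has a fixed point in $\K$.
\end{Theorem}

This rests on two propositions, proved in Sections \ref{sec:4} and
\ref{sec:5} respectively.

\begin{Proposition}\label{prop:inv}
$\Phi(\K)\subset\K$.
\end{Proposition}

\begin{Proposition}\label{prop:comp}
Every sequence in $\K$ has a subsequence converging weakly in $X$ to an element
of $\K$. If $g_k,g\in\K$ and $g_k\rightharpoonup g$ weakly in $X$, then
$\Phi(g_k)\to\Phi(g)$ strongly in $X$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By the two propositions, $\Phi$ is a continuous map of $\K$ into itself with
relatively compact range. Schauder's theorem applies.
\end{proof}

This proves the existence part of Theorem \ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entropy estimates}\label{sec:4}

\subsection{Invariance of $\K$}
We estimate $S$ and $J$ in turn.

\begin{Lemma}\label{lem:S}
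If $0\le g\in X$ and $f=Sg$, then for every $t\in[0,T]$
\[
\E(f(t))\le(1+T)\Big(\E(f^0)+\int_0^t\E_*(g(s))\,ds\Big).
\]
\end{Lemma}

\begin{proof}
Fix $(\x,\q)$ and write $\eta_t=\eta(\x+t\bv,\q;\cdot)$. Since $|\bv|<1$ and
$w\ge1$, we have $\eta_t\le(1+T)\eta_s$ for $0\le s\le t\le T$. The weights in
\eqref{duhamel} have total mass
\[
e^{-t/q^0}+\int_0^te^{-(t-s)/q^0}\frac{ds}{q^0}=1 .
\]
We apply Jensen's inequality to $\eta_t$ and then bound the exponentials by
one. This gives
\[
\eta_t(f^\sharp(t))\le(1+T)\Big(\eta_0(f^0)
+\int_0^t\eta_s(g^\sharp(s))\,\frac{ds}{q^0}\Big).
\]
Integration in $(\x,\q)$ concludes the proof.
\end{proof}

For later use, observe that \eqref{logminus} with $a=w$ yields
\begin{equation}\label{heta}
|h(z)|\le\eta(z)+e^{-w},\qquad \eta(z)\le 2wz+h(z)+e^{-w}.
\end{equation}

\begin{Lemma}\label{lem:J}
If $f\ge0$ on $\R^6$ and $\E(f)<\infty$, then $\E_*(J_f)\le2\E(f)+c_0$.
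\end{Lemma}

\begin{proof}
By the first inequality in \eqref{heta}, Lemma \ref{lem:gibbs} applies to
$f(\x,\cdot)$ for almost every $\x$. For such $\x$, the weight $w$ is a linear
combination of $1$ and $q^0$, so \eqref{cancel} applies to it. Therefore
\begin{align*}
\int_{\R^3}\eta(J_f)\,\frac{d\q}{q^0}
&\le\int_{\R^3}\big(2wJ_f+h(J_f)+e^{-w}\big)\frac{d\q}{q^0}\\
&\le\int_{\R^3}\big(2wf+h(f)+e^{-w}\big)\frac{d\q}{q^0}
\le\int_{\R^3}\big(2\eta(f)+e^{-w}\big)\,d\q .
\end{align*}
Now integrate in $\x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
For $g\in\K$ and $t\in[0,T]$, the two lemmas give
\[
\E_*(\Phi(g)(t))\le\lambda\,\E(f^0)+\lambda\int_0^tBe^{\lambda s}ds+c_0
=Be^{\lambda t}.\qedhere
\]
\end{proof}

\subsection{The H-theorem}
Let $g\in\K$ be a fixed point of $\Phi$ and let $f=Sg$, so that $g=J_f$. By
Lemma \ref{lem:S} and \eqref{heta}, $h(f(t))$ is bounded in $L^1(\R^6)$ for
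$t\in[0,T]$, and $h(g)\in X$. In particular $H(t)$ is finite for every $t$.

Fix $0\le s\le t\le T$. For almost every $(\x,\q)$, equation \eqref{ode} holds
and $h(g^\sharp)\in L^1(0,T)$. For such $(\x,\q)$ and $0<\delta<1$, the chain
rule and the convexity of $h$ give
\[
\partial_th(f^\sharp+\delta)
=h'(f^\sharp+\delta)\,\frac{g^\sharp-f^\sharp}{q^0}
\le\frac{h(g^\sharp+\delta)-h(f^\sharp+\delta)}{q^0}.
\]
Integrate over $(s,t)$ and let $\delta\to0$. Dominated convergence applies
because $|h(z+\delta)|\le C(1+|h(z)|)$ with an absolute constant $C$. We obtain
\[
h(f^\sharp(t))-h(f^\sharp(s))
\le\int_s^t\big(h(g^\sharp)-h(f^\sharp)\big)\frac{d\tau}{q^0}.
\]
Every term is integrable in $(\x,\q)$. Integrating, and using $g=J_f$ and Lemma
\ref{lem:gibbs}, we find
\[
H(t)-H(s)\le\int_s^t\!\!\int_{\R^6}\big(h(J_f)-h(f)\big)
\frac{d\q}{q^0}\,d\x\,d\tau\le0 .
\]
This is the H-theorem, between any two times.

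\begin{Remark}
Multiplying \eqref{ode} by $1$ and $q^\mu$, integrating and using
\eqref{cancel} shows that $f$ conserves mass, momentum and energy. Moreover
$\E(f(T))<\infty$, so the construction can be restarted at the times
$T,2T,\dots$ to give a solution on $[0,\infty)$.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Passing to the limit}\label{sec:5}

It remains to prove Proposition \ref{prop:comp}. For $g\in\K$ and $R>1$, let
$g^R$ be equal to $g$ where both $g\le R$ and $w\le R$, and equal to $0$
elsewhere. Wherever $g^R\ne g$ we have $w+\log^+g\ge\log R$. Hence
\begin{equation}\label{tail}
\sup_{g\in\K}\|g-g^R\|_X\le\frac{TBe^{\lambda T}}{\log R}.
\end{equation}
The functions $g^R$ are bounded by $R$ and vanish outside a bounded set that
does not depend on $g$. So \eqref{tail} shows that $\K$ is bounded,
equi-integrable and tight. Being closed and convex, $\K$ is weakly closed. The
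first assertion of Proposition \ref{prop:comp} now follows from the
Dunford--Pettis theorem.

\subsection{Momentum averaging}

\begin{Lemma}\label{lem:avg}
Let $\psi\in L^\infty(\R^3_\q)$. If $g_k,g\in\K$ and $g_k\rightharpoonup g$
weakly in $X$, then
\[
\int_{\R^3}\psi\,Sg_k\,d\q\longrightarrow\int_{\R^3}\psi\,Sg\,d\q
\quad\text{strongly in }L^1((0,T)\times\R^3).
\]
\end{Lemma}

\begin{proof}
We may assume $|\psi|\le1$. Extend the elements of $X$ by zero for
$t\notin(0,T)$, and set
\[
\A g(t,\x)=\int_{\R^3}\int_0^\infty\psi(\q)\,e^{-s/q^0}\,
g(t-s,\x-s\bv,\q)\,ds\,\frac{d\q}{q^0}.
\]
The linear operator $\A:X\to L^1((0,T)\times\R^3)$ has norm at most $T$. By
\eqref{duhamel}, $\int\psi\,(Sg_k-Sg)\,d\q=\A g_k-\A g$, and this tends weakly
to zero. It is therefore enough to show that $\A(\K)$ is relatively compact in
$L^1((0,T)\times\R^3)$. By \eqref{tail}, it is enough to show this for the set
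$\{\A g^R:g\in\K\}$, with $R$ fixed.

The functions $g^R$ are bounded in $L^1\cap L^2(\R^7)$, uniformly in $g\in\K$,
and $\A g^R\in L^1(\R^4)$. Take the Fourier transform in $(t,\x)$, with dual
variable $\zeta=(\tau,\xi)$:
\[
\widehat{\A g^R}(\zeta)=\int_{q^0\le R}
\frac{\psi(\q)\,\widehat{g^R}(\zeta,\q)}{1+i(\tau q^0+\xi\cdot\q)}\,d\q .
\]
By the Cauchy--Schwarz inequality,
\[
|\widehat{\A g^R}(\zeta)|^2\le m(\zeta)\int_{\R^3}|\widehat{g^R}(\zeta,\q)|^2d\q,
\qquad
m(\zeta)=\int_{q^0\le R}\frac{d\q}{1+(\tau q^0+\xi\cdot\q)^2}.
\]
The function $m$ is bounded, and we claim that it tends to $0$ at infinity. Any
sequence with $|\zeta_j|\to\infty$ has a subsequence along which
$\zeta_j/|\zeta_j|\to(\tau_*,\xi_*)\ne0$. The real analytic function
$\q\mapsto\tau_*q^0+\xi_*\cdot\q$ is not identically zero, so it vanishes only
on a null set. Off that set $|\tau_jq^0+\xi_j\cdot\q|\to\infty$, and
$m(\zeta_j)\to0$ by dominated convergence. This proves the claim.

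By Plancherel's theorem, the functions $\A g^R$ are bounded in $L^2(\R^4)$, and
\[
\sup_{g\in\K}\|\A g^R(\cdot+y)-\A g^R\|_{L^2(\R^4)}^2
\le C_{R,T}\sup_{\zeta\in\R^4}|e^{iy\cdot\zeta}-1|^2\,m(\zeta)\longrightarrow0
\]
as $y\to0$. The Kolmogorov--Riesz theorem gives relative compactness in
$L^2(\Omega)$, hence in $L^1(\Omega)$, for $\Omega=(0,T)\times\{|\x|<R+T\}$.
Since $|\bv|<1$, the functions $\A g^R$ vanish on the rest of
$(0,T)\times\R^3$.
\end{proof}

\subsection{Convergence of the equilibria}
Let $g_k\rightharpoonup g$ in $\K$, and put $f_k=Sg_k$ and $f=Sg$. Lemma
\ref{lem:avg}, applied to $1/q^0$, $1$ and the components of $\bv$, gives
\[
\rho_{f_k}\to\rho_f,\qquad N^\mu_{f_k}\to N^\mu_f
\qquad\text{in }L^1((0,T)\times\R^3).
\]
To prove that $J_{f_k}\to J_f$ in $X$, it suffices to show that every
subsequence has a further subsequence along which this holds. We may therefore
assume that the moments also converge for almost every $(t,\x)$.

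Consider such a point. If $\rho_f(t,\x)>0$, then
$(n_{f_k},\beta_{f_k},\bu_{f_k})\to(n_f,\beta_f,\bu_f)$, so $J_{f_k}\to J_f$
for every $\q$. If $\rho_f(t,\x)=0$, then $J_f=0$. In both cases
$(J_f-J_{f_k})_+\to0$, and this function is dominated by $J_f\in X$. As in
Scheff\'e's lemma, we conclude from \eqref{cancel} that
\[
\|J_{f_k}-J_f\|_X=2\,\|(J_f-J_{f_k})_+\|_X
+\int_0^T\!\!\int_{\R^3}(\rho_{f_k}-\rho_f)\,d\x\,dt\longrightarrow0 .
\]
This proves Proposition \ref{prop:comp} and completes the proof of Theorem
\ref{thm:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
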